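\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\tc}{\tilde{\mathcal{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\Dt}{\Delta t}
\newcommand{\DtFE}{\Dt_{\textup{FE}}}
\newcommand{\Eu}{\mathsf{E}}
\newcommand{\tEu}{\tilde{\mathsf{E}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Optimal Step Sizes for Strong Stability Preserving\\
Runge--Kutta Methods of High Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The efficiency of a strong stability preserving (SSP) Runge--Kutta method is
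measured by its SSP coefficient divided by its number of stages. The best
possible value of this ratio has been known only up to order three. At higher
order, the methods found by numerical search are markedly less efficient.
We prove that this loss vanishes as the number of stages $s$ grows.
With downwinding, the optimal SSP coefficient at every order $p\ge2$ is
asymptotic to $s$ for explicit methods and to $2s$ for diagonally implicit
methods, and only a vanishing fraction of the stages need use the downwind
operator. Without downwinding, the same asymptotics hold at every order for
which SSP methods exist: up to four for explicit methods and up to six for
implicit methods. For explicit fourth order methods the optimal coefficient is
$s-\Theta(\sqrt s)$. We also show that downwinding can exceed the value $2s$
only by coupling the stages and by amplifying the numerical dissipation.
\end{abstract}

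\section{Introduction}

\subsection{Strong stability preservation}
Consider an initial value problem
\begin{align}\label{ivp}
u'(t)&=F(u), & u(0)&=u_0,
\end{align}
together with a norm, or another convex functional, that does not grow under
short forward Euler steps:
\begin{align}\label{FE}
\|u+\Dt F(u)\|\le\|u\|\quad\mbox{for all $u$ and } 0\le\Dt\le\DtFE.
\end{align}
A one-step method is \emph{strong stability preserving} (SSP), with SSP
coefficient $\cC$, if \eqref{FE} guarantees $\|u^n\|\le\|u^{n-1}\|$ whenever
$\Dt\le\cC\DtFE$. When this restriction governs the step size, the number of
stages computed per unit time is inversely proportional to $\cC/s$, where $s$ is
the number of stages per step. A basic problem of the theory is to find how large
$\cC/s$ can be for a prescribed order $p$.

For Runge--Kutta methods the answer is known at low order. Explicit methods
satisfy $\cC\le s$. The optimal value is $s-1$ at order two, and it is
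$s-\sqrt s$ at order three when $s$ is a square
\cite{kraaijevanger1986,kraaijevanger1991,ketcheson2008}. For implicit methods,
the optimal values $2s$ and $s-1+\sqrt{s^2-1}$ at orders two and three were
conjectured in \cite{ferracina2008,ketcheson2009}. The first was established for
diagonally implicit methods in \cite{kocsis2014}, and both were recently proved
in general \cite{weng2026,gottlieb2026}. Thus at orders two and three the optimal
ratio $\cC/s$ tends to one for explicit methods and to two for implicit methods.

Much less is known above order three. A positive SSP coefficient is impossible
for explicit methods with $p>4$ and for implicit methods with $p>6$
\cite{kraaijevanger1991}. At the remaining orders, what is known comes mainly from
numerical optimization with a fixed number of stages. A well-known outcome is the
explicit ten-stage, fourth order method with $\cC=6$ \cite{ketcheson2008}; see
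\cite{ketcheson2009} for implicit methods. In these computations the efficiency
falls with each increase in order. To our knowledge it has not been determined
whether the loss is unavoidable.

\subsection{Downwinding}
When \eqref{ivp} is an upwind-biased discretization of a hyperbolic conservation
law, reversing the bias yields a second operator $\tF\approx-F$ that also
satisfies \eqref{FE}. Shu and Osher \cite{shu1988,shu1988b} used $\tF$ to
accommodate negative coefficients. The largest step size factor guaranteed when
both operators are available is the \emph{downwind SSP coefficient} $\tc$.

Downwinding removes the order barriers, since any Runge--Kutta method can be
perturbed so that $\tc>0$ \cite{higueras2018}. The resulting coefficients are
small, however. Even the optimized fifth order explicit methods of
\cite{ruuth2004} have less than half the efficiency of Euler's method.

Ketcheson \cite{ketcheson2011} proved that explicit downwind methods satisfy
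$\tc\le s$. He also found fully implicit two-stage, second order methods with
arbitrarily large $\tc$, and observed that these add dissipation proportional to
$\tc$. He asked whether diagonally implicit methods can have a large coefficient
too. In this paper we determine the optimal efficiency of both explicit and
diagonally implicit methods, at every order, with and without downwinding.

\subsection{Runge--Kutta methods}
A downwind Runge--Kutta method with $s$ stages is given by
\begin{align}\label{butcher}
y_i=u^{n-1}+\Dt\sum_{j=1}^s\bigl(a_{ij}F(y_j)+\tilde a_{ij}\tF(y_j)\bigr),
\quad 1\le i\le s+1,\qquad u^n=y_{s+1}.
\end{align}
Its weights are $b_j=a_{s+1,j}$ and $\tilde b_j=\tilde a_{s+1,j}$. The method is
\emph{diagonally implicit} if $a_{ij}=\tilde a_{ij}=0$ for $j>i$, and
\emph{explicit} if this holds for $j\ge i$. As usual, its order is the classical
order, for general nonlinear problems, of the \emph{underlying method} obtained
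by putting $\tF=-F$.

We use the standard algebraic definition of the SSP coefficient
\cite{higueras2005,spijker2007}. Namely, $\tc$ is the supremum of those $r>0$ for
which \eqref{butcher} can be written, with $h=\Dt/r$, as
\begin{align}\label{SO}
y_i=v_iu^{n-1}+\sum_{j=1}^s\alpha_{ij}\bigl(y_j+hF(y_j)\bigr)
 +\sum_{j=1}^s\tilde\alpha_{ij}\bigl(y_j+h\tF(y_j)\bigr),\quad1\le i\le s+1.
\end{align}
Here the coefficients in each row are non-negative and sum to one. In addition,
with all arrays padded by a zero column, $I-\alpha-\tilde\alpha$ is nonsingular.
If there is no such $r$ then $\tc=0$. Methods without downwinding are those with
$\tilde a=\tilde\alpha=0$. The two forms are related by
\begin{align}\label{relation}
r\,a&=(I-\alpha-\tilde\alpha)^{-1}\alpha, &
r\,\tilde a&=(I-\alpha-\tilde\alpha)^{-1}\tilde\alpha .
\end{align}
In particular $I+ra+r\tilde a=(I-\alpha-\tilde\alpha)^{-1}$, so
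$\alpha,\tilde\alpha$ are (strictly) lower triangular exactly when $a,\tilde a$ are.

We will also need the \emph{dissipation factor}
$\omega=\sum_j(b_j+\tilde b_j)$. A consistent method satisfies
\[
u^n=u^{n-1}+\Dt\Bigl(\tfrac12(F-\tF)+\omega\cdot\tfrac12(F+\tF)\Bigr)(u^{n-1})+O(\Dt^2).
\]
Thus $\omega$ multiplies the dissipative part of the spatial discretization.
Without downwinding, $\omega=1$.

\section{Summary of main results}

Let $\cC^{\rm E}_{s,p}$, $\cC^{\rm DI}_{s,p}$ and $\cC^{\rm I}_{s,p}$ be the
suprema of the SSP coefficient over explicit, diagonally implicit and arbitrary
Runge--Kutta methods with at most $s$ stages and order at least $p$. An empty
supremum is taken to be zero. A tilde indicates that downwinding is allowed.

Our principal result says that, with downwinding, accuracy beyond second order
costs nothing asymptotically.

\begin{thm}\label{thm:dw}
For every $p\ge2$,
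\[
\lim_{s\to\infty}\frac{\tc^{\rm E}_{s,p}}{s}=1,\qquad
\lim_{s\to\infty}\frac{\tc^{\rm DI}_{s,p}}{s}=2.
\]
Both limits are approached by methods in which each stage evaluates only one of
$F$ and $\tF$, only $o(s)$ stages evaluate $\tF$, and $\omega\to1$.
\end{thm}

Thus the bound $\tc\le s$ of \cite{ketcheson2011} is asymptotically sharp at
every order. There are, for instance, explicit tenth order SSP methods that need
less than one percent more function evaluations per unit time than Euler's method.

Downwinding is not needed for this at the orders where ordinary SSP methods
exist. In the explicit case we also find the size of the next term.

\begin{thm}\label{thm:erk}
There is a constant $K$ such that, for all $s$,
\[
s-K\sqrt s\le\cC^{\rm E}_{s,4}\le s-\sqrt s .
\]
\end{thm}

\begin{thm}\label{thm:irk}
For $2\le p\le6$,
\[
\lim_{s\to\infty}\frac{\cC^{\rm DI}_{s,p}}{s}
=\lim_{s\to\infty}\frac{\cC^{\rm I}_{s,p}}{s}=2.
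\]
\end{thm}

The upper bound in Theorem \ref{thm:erk} is classical \cite{kraaijevanger1986},
and Theorem \ref{thm:irk} is known for $p\le3$. Table \ref{tbl} combines these
theorems with the order barriers of \cite{kraaijevanger1991}.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & $2\le p\le4$ & $p=5,6$ & $p\ge7$\\ \hline
Explicit & 1 & 0 & 0\\
Diagonally or fully implicit & 2 & 2 & 0\\
Explicit, with downwinding & 1 & 1 & 1\\
Diagonally implicit, with downwinding & 2 & 2 & 2
\end{tabular}
\caption{Supremum of the SSP coefficient per stage. The nonzero entries are new
for $p\ge4$.\label{tbl}}
\end{table}

The upper bounds for implicit methods come from our last theorem. Its second part
gives a negative answer to the question from \cite{ketcheson2011} quoted above.
Its first part shows that the dissipation observed there is unavoidable. For
$\omega=1$ it reduces to the $2s$ bound of \cite{weng2026,gottlieb2026}.

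\begin{thm}\label{thm:upper}
Every $s$-stage downwind Runge--Kutta method of order at least two with $\tc>0$
satisfies $\tc\le2s\omega$. If it is diagonally implicit, then $\tc\le2s$.
\end{thm}

We prove Theorem \ref{thm:upper} in Section \ref{sect:upper}. Section
\ref{sect:comp} describes a way to raise the order of a method by appending a
correction with comparatively few stages. Theorems \ref{thm:dw}, \ref{thm:erk}
and \ref{thm:irk} are proved in Sections \ref{sect:dw}, \ref{sect:erk} and
\ref{sect:irk}, and Section \ref{sect:discuss} lists some remaining questions.

\section{Upper bounds\label{sect:upper}}

Following \cite{weng2026,gottlieb2026}, we read \eqref{SO} as a Markov chain. The
states are $0,1,\dots,s+1$, and the chain starts at $s+1$. Each transition
carries a label $\sigma$. From state $i\ge1$ the chain moves
\begin{itemize}
\item to $j$ with label $\sigma=1$, with probability $\alpha_{ij}$;
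\item to $j$ with label $\sigma=-1$, with probability $\tilde\alpha_{ij}$;
\item to $0$ with label $\sigma=0$, with probability $v_i$, and then stops.
\end{itemize}
Since $\alpha+\tilde\alpha$ is substochastic and $I-\alpha-\tilde\alpha$ is
nonsingular, the expected number of transitions is finite. By \eqref{relation},
the expected numbers with labels $1$ and $-1$ are $r\sum b_j$ and
$r\sum\tilde b_j$. The following proof adapts the martingale argument of Aldous
and Shepp \cite{aldous1987} to these labels.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose \eqref{SO} holds. Put $\tF=-F$, $y_0=u^{n-1}$, and expand
\[
y_i=y_0+c_ihF+\bigl(\tfrac12c_i^2+d_i\bigr)h^2F'F+O(h^3).
\]
Then $c_0=d_0=0$, and second order accuracy means $c_{s+1}=r$, $d_{s+1}=0$. For a
transition from $i$ to $j$ let $\delta=c_i-c_j$, and let $\Ex_i$ be the mean over
transitions from $i$. Comparing coefficients in
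$y_i=\Ex_i[y_j+\sigma hF(y_j)]$ gives
\[
\Ex_i\delta=\Ex_i\sigma,\qquad 2d_i=\Ex_i[2d_j+\delta^2-2\sigma\delta].
\]
Summing along the trajectory, we obtain
\begin{align}\label{sums}
\sum\delta&=r, & \Ex\sum(\delta^2-2\sigma\delta)&=0 .
\end{align}

Let $x=\delta+1-\sigma$. On average there are $r(\omega-1)/2$ labels $-1$, and
there is exactly one label $0$. Hence
\[
\Ex\sum x^2=2r+\Ex\sum(1-\sigma)^2=2r\omega+1.
\]
Erase the cycles of the trajectory. What remains is a path from $s+1$ to $0$,
made of the first transition and at most $s$ others. Along this path
$\sum\delta=r$ and the last label is $0$, so $\sum x\ge r+1$. For the first
transition $\Ex x=1$, so $\Ex x^2\ge1$. For the others $\Ex\sum x\ge r$, so
$\Ex\sum x^2\ge r^2/s$ by the Cauchy--Schwarz inequality. Therefore
$2r\omega+1\ge1+r^2/s$, which is $r\le2s\omega$.

Now let the method be diagonally implicit. By \eqref{sums}, the expected sum of
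$q=\delta^2-2(1+\sigma)\delta$ is $-2r$. For the first transition,
$\Ex q=\Ex[(\delta-\sigma)^2-\sigma^2-2\sigma]\ge-3$. Transitions from a state to
itself have $q=0$. There are at most $s-1$ transitions between distinct states in
$\{1,\dots,s\}$, each with $q\ge-4$. There is at most one from such a state to
$0$, with $q\ge-1$. Thus $-2r\ge-3-4(s-1)-1=-4s$.
\end{proof}

\section{Composition and averaging\label{sect:comp}}

From now on we regard $h$ as the unit of time and call any formula of the form
\eqref{SO} a \emph{scheme}. We write $\Eu$ and $\tEu$ for the Euler steps with
$F$ and $\tF$. Our schemes are assembled from the input by three operations:
taking a convex combination of quantities already computed, applying $\Eu$ or
$\tEu$ to such a quantity, and solving $y=\frac12w+\frac12\Eu y$ for a given $w$.
Substituting each convex combination into those that follow brings the result to
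the form \eqref{SO}. It is diagonally implicit, and explicit if the third
operation is not used.

The \emph{cost} $s(g)$ of a scheme $g$ is its number of stages. A value at which
both $F$ and $\tF$ are evaluated is counted twice. Compositions $f\circ g$ (first
$g$, then $f$) and convex combinations of schemes are again schemes, and their
costs add. Powers of a scheme denote repeated composition.

Accuracy is described by the B-series of the underlying method
\cite{butcher1972}. We denote this series by the same letter as the scheme and
omit the powers of $h$, so that $\Eu=\id+F$ and $\tEu=\id-F$. Let $\fg_m$ be the
space spanned by the elementary differentials of degree $m$, one for each rooted
tree with $m$ vertices, and fix a norm $|\cdot|$ on it. If $\xi\in\fg_i$ and
$\eta\in\fg_j$, the derivative $\xi'\eta$ lies in $\fg_{i+j}$. We set
\[
D\eta=\eta'F,\qquad J\eta=F'\eta,\qquad A=J-D,\qquad U_k=D^{k-1}F .
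\]
The exact flow is $\ph_t=\id+\sum_{k\ge1}t^kU_k/k!$, and
$\eta\circ\ph_t=\exp(tD)\eta$.

The \emph{time} $t(g)$ is the coefficient of $F$ in $g$. We say that $g$ has
\emph{order} $p$ if it agrees with $\ph_{t(g)}$ through degree $p$. If also
$t(g)>0$, then taking $h=\Dt/t(g)$ gives a Runge--Kutta method of order $p$ with
SSP coefficient at least $t(g)$. By considering powers of $g$ we see that
\begin{align}\label{liminf}
\liminf_{s\to\infty}\ \cC_{s,p}/s\ \ge\ t(g)/s(g),
\end{align}
where $\cC_{s,p}$ stands for the optimal coefficient in any of our classes that
contains $g$.

If $g$ has order $m-1$, its \emph{error} $Z(g)\in\fg_m$ is the part of
$g-\ph_{t(g)}$ of degree $m$. Times and errors add under composition. Errors are
averaged under convex combination of schemes with equal time.

Let $\cS$ be a family of schemes of order $m-1$, with errors in a subspace
$W\subset\fg_m$. Call $w\in W$ \emph{cheap} if for every $\eps>0$ there are
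$g\in\cS$ and $N>0$ such that
\[
s(g)+|Z(g)-Nw|\le\eps N .
\]

\begin{lem}\label{lem:cheap}
Let $\cS$ be closed under composition and under convex combination of members
with equal time. Suppose that the times of its members are either all zero or
all positive and rational.
\begin{itemize}
\item[(a)] Suppose every vector in $W$ is a non-negative combination of errors of
members of $\cS$. Then there is a time $T$ such that every sufficiently small
$Z\in W$ is the error of a member with time $T$. Moreover, for some constant $K$,
every $Z\in W$ is the error of a member with cost at most $K(1+|Z|)$.
\item[(b)] Suppose $W$ is spanned by vectors $w$ such that $w$ and $-w$ are both
cheap. Then (a) applies. Moreover, for every $Z\in W$ and $\eps>0$ there are an
integer $n\ge1$ and $f\in\cS$ with $Z(f)=nZ$ and $s(f)\le\eps n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose finitely many members whose errors positively span $W$, and replace
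them by powers having a common time $T$. The origin is an interior point of the
convex hull of their errors. So their convex combinations, which have bounded
cost, realize all small errors. For general $Z$, realize $Z/k$ with
$k=O(1+|Z|)$ and take the $k$th power.

(b) Choose a basis among the given vectors. Any sufficiently close approximations
to these basis vectors and their negatives positively span $W$, so (a) applies.
Write $Z=\sum\lambda_iw_i$ with $\lambda_i\ge0$ and $w_i$ cheap, and let
$\Lambda=\sum\lambda_i$. Choose $g_i$ and $N_i$ as in the definition of
cheapness, with tolerance $\eps'$. Compose $\lfloor n\lambda_i/N_i\rfloor$ copies
of each $g_i$. The cost is at most $\eps'\Lambda n$, and as $n\to\infty$ the
error differs from $nZ$ by at most $\eps'\Lambda n+O(1)$. Remove the difference
using (a). The total cost is at most $(1+K)\eps'\Lambda n+O(1)$. This is below
$\eps n$ if we take $\eps'$ small and then $n$ large.
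\end{proof}

We use part (b) as follows. Let $g$ be any scheme of order $m-1$ with positive
time and error in $W$, and apply (b) with $Z=-Z(g)$. Then
\begin{align}\label{raise}
f\circ g^n\ \mbox{ has order $m$,}\qquad
\frac{t(f\circ g^n)}{s(f\circ g^n)}\ge\frac{t(g)}{s(g)+\eps}.
\end{align}

\section{Downwind Runge--Kutta methods\label{sect:dw}}

We now show that, with downwinding, every error of degree at least three is
cheap. The mechanism resembles the familiar use of commutators to reach central
elements of a nilpotent group by short words. Commutators alone give only
differences $\xi'\eta-\eta'\xi$. Averaging allows us to produce each of the two
terms separately.

\begin{lem}\label{lem:span}
For $m\ge3$, the space $\fg_m$ is spanned by the products $\xi'\eta$ with
$\xi\in\fg_i$, $\eta\in\fg_j$, $i+j=m$ and $i\ne j$.
\end{lem}

\begin{proof}
Without the restriction $i\ne j$, the statement holds for all $m\ge2$ and is well
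known \cite{chapoton2001}. It follows by induction on $k$, because
$F^{(k)}(\eta_1,\dots,\eta_k)$ differs from
$\bigl(F^{(k-1)}(\eta_2,\dots,\eta_k)\bigr)'\eta_1$ by terms whose outermost
derivative of $F$ has order $k-1$.

It remains to treat $i=j\ge2$. By the unrestricted statement we may assume that
$\xi=\mu'\zeta$, where $\mu$ and $\zeta$ have degree less than $i$. Symmetry of
the second derivative gives
\[
(\mu'\zeta)'\eta=(\mu'\eta)'\zeta+\mu'(\zeta'\eta-\eta'\zeta).
\]
In each of the two products on the right, the factors have different degrees.
\end{proof}

Let $\cS_m$ be the family of explicit downwind schemes with time zero and order
$m-1$.

\begin{lem}\label{lem:dw}
Let $m\ge2$. Every B-series $\id+\xi_1+\dots+\xi_m$ with $\xi_k\in\fg_k$ agrees
through degree $m$ with an explicit downwind scheme. If $m\ge3$, then $\cS_m$
satisfies the hypothesis of Lemma \ref{lem:cheap}(b) with $W=\fg_m$.
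\end{lem}

\begin{proof}
We use induction on $m$. Powers of convex combinations of $\Eu$ and $\tEu$
realize any coefficient of $F$. The schemes $\tEu\circ\Eu$ and
$\frac12(\Eu^2+\tEu^2)$ belong to $\cS_2$ and have errors $-F'F$ and $F'F$. By
Lemma \ref{lem:cheap}(a), composition with a member of $\cS_2$ adjusts the
coefficient of $F'F$ to any value. This settles $m=2$.

Let $m\ge3$, and neglect terms of degree greater than $m$. Take $\xi\in\fg_i$ and
$\eta\in\fg_j$ with $i+j=m$ and $i<j$. By the induction hypothesis, for every
$L>0$ there are explicit downwind schemes
\[
x_\pm=\id\pm L\xi+X_\pm,\qquad y_\pm=\id\pm\eta+Y_\pm,\qquad X_\pm,Y_\pm\in\fg_m .
\]
The schemes $y_\pm$ do not depend on $L$. Since $2j>m$, we have
$y_\pm^M=\id\pm M\eta+MY_\pm$ for every positive integer $M$. Consequently
\[
x_\pm\circ y_\pm^M=\id\pm L\xi\pm M\eta+LM\,\xi'\eta+X_\pm+MY_\pm ,
\]
and
\begin{align}\label{average}
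\tfrac12\,x_+\circ y_+^M+\tfrac12\,x_-\circ y_-^M
=\id+LM\,\xi'\eta+\tfrac12(X_++X_-)+\tfrac12M(Y_++Y_-).
\end{align}
This scheme belongs to $\cS_m$. Both its cost and the distance of its error from
$LM\xi'\eta$ are at most $K_0M+K_1(L)$, where $K_0$ is independent of $L$ and
$M$. Put $N=LM$, and take first $L$ and then $M$ large. This shows that
$\xi'\eta$ is cheap. Composing in the opposite order, $y_\pm^M\circ x_\pm$, shows
that $\eta'\xi$ is cheap. Replacing $\xi$ by $-\xi$ gives their negatives. By
Lemma \ref{lem:span}, the hypothesis of Lemma \ref{lem:cheap}(b) holds.

In particular, every element of $\fg_m$ is the error of a member of $\cS_m$. To
realize a given series through degree $m$, first realize it through degree $m-1$
and then compose with the appropriate member of $\cS_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dw}]
For an explicit method the chain of Section \ref{sect:upper} has at most $s$
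nonzero labels, so $r=\Ex\sum\sigma\le s$. This is the bound of
\cite{ketcheson2011}. The diagonally implicit upper bound is part of Theorem
\ref{thm:upper}.

For the lower bounds we start from known second order schemes without
downwinding. The explicit scheme $\frac1k\id+\frac{k-1}k\Eu^k$ has cost $k$ and
time $k-1$. The implicit midpoint rule $w\mapsto\Eu y$, where
$y=\frac12w+\frac12\Eu y$, has cost one and time two. By Lemma \ref{lem:dw} we
may apply \eqref{raise} for $m=3,\dots,p$ in turn, with explicit corrections $f$.
The result has order $p$, and its ratio of time to cost is arbitrarily close to
that of the initial scheme. Now \eqref{liminf} gives both limits.

The operator $\tF$ occurs only in the corrections, which account for an
arbitrarily small fraction of the stages. These stages are explicit, so the chain
visits each of them at most once. Hence $r(\omega-1)/2$ is at most the number of
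stages that evaluate $\tF$. Letting the tolerances tend to zero slowly as
$s\to\infty$ proves the last assertion.
\end{proof}

\begin{rem}
Lemma \ref{lem:span} fails for $m=2$, and $-F'F$ is indeed not cheap. If it were,
long backward Euler steps could be corrected to second order at negligible cost,
contradicting Theorem \ref{thm:upper}. This is why the limits in Theorem
\ref{thm:dw} are fixed by the second order conditions alone.
\end{rem}

\section{Explicit Runge--Kutta methods of order four\label{sect:erk}}

The optimal third order methods of \cite{ketcheson2008} consist of about $s$
Euler steps, with one averaging across $O(\sqrt s)$ of them. For order four we
use three blocks of this length, each containing two levels of averaging. They
are placed at the nodes of Simpson's rule. Quadrature conditions arise in the
same way for splitting methods with a small parameter \cite{mclachlan1995}.
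Throughout this section we neglect terms of degree greater than four.

Let $V=\fg_2\oplus\fg_3\oplus\fg_4$ and $X=U_2'U_2$. A series $g$ with time $t$
can be written uniquely as $(\id+e)\circ\ph_t$ with $e\in V$. If the part of $e$
of degree two is $vU_2$, define
\[
\nu(g)=e-\tfrac12v^2X .
\]
Then $\id+e$ is the time-one flow of the vector field $\nu(g)$, and $g$ has order
four exactly when $\nu(g)=0$. Flows of fields in $V$ compose by addition of the
fields, since their Lie brackets have degree at least five. Conjugation by
$\ph_t$ acts on the fields as $\exp(tA)$. Therefore
\begin{align}\label{law}
\nu(f\circ g)=\nu(f)+\exp\bigl(t(f)A\bigr)\nu(g).
\end{align}
The vectors
\begin{align}\label{basis}
U_2,\ AU_2,\ A^2U_2,\qquad U_3,\ AU_3,\qquad U_4,\ X
\end{align}
form a basis of $V$. Indeed, $AU_2=-F''(F,F)$ is independent of $U_3$. In degree
four, use the basis $F'''(F,F,F)$, $F''(F'F,F)$, $F'F''(F,F)$, $F'F'F'F$. The
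vectors $A^2U_2$, $AU_3$, $U_4$, $X$ have the independent coordinate rows
$(1,2,-1,0)$, $(-1,-3,0,0)$, $(1,3,1,1)$, $(0,1,0,1)$.

We first construct the blocks out of exact flows.

\begin{lem}\label{lem:block}
Let $v_0>0$. For $(v,\kappa,w_1,w_2)$ near $(v_0,0,0,0)$ there is a series $g$ with
\[
\nu(g)\equiv vU_2+\kappa U_3+w_1U_4+w_2X\pmod{AV}.
\]
It is given by a fixed expression involving compositions and convex combinations
of flows $\ph_t$ with $t\ge0$. The times and weights in this expression depend
continuously on $(v,\kappa,w_1,w_2)$.
\end{lem}

\begin{proof}
Let $\zeta$ be the random variable with values $(k\pm\sqrt{k^2+4})/2$ and mean
zero. Its second, third and fourth moments are $1$, $k$ and $1+k^2$. Put
\[
x_k=\Ex\ph_\zeta=\id+\tfrac12U_2+\tfrac k6U_3+\tfrac{1+k^2}{24}U_4 .
\]
For $0<\theta<1$ and $|k|,|l|\le4$, define
\[
g=\Bigl(\tfrac\theta2\,\ph_2\circ x_k+(1-\theta)\ph_1+\tfrac\theta2\,x_l\Bigr)\circ\ph_5 .
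\]
Since $|\zeta|<5$ and $x_k\circ\ph_5=\Ex\ph_{5+\zeta}$, only forward flows are
needed. The time of $g$ is $6$.

Write $\ph_1\circ x_k\circ\ph_{-1}=\id+e_k$. By \eqref{law},
\[
e_k\equiv\tfrac12U_2+\tfrac k6U_3+\tfrac12AU_2+\tfrac{1+k^2}{24}U_4\pmod{A\fg_3}.
\]
Moreover,
\[
g\circ\ph_{-6}=\tfrac\theta2\,\ph_1\circ(\id+e_k)+(1-\theta)\,\id
+\tfrac\theta2\,\ph_{-1}\circ(\id+e_l),
\]
and $\ph_{\pm1}\circ(\id+e)=\ph_{\pm1}+e\pm Je+\frac12U_2'e$ for $e\in V$. Hence
\[
g\circ\ph_{-6}=\id+\tfrac\theta2U_2+\tfrac\theta{24}U_4
+\tfrac\theta2(e_k+e_l)+\tfrac{\theta(k-l)}{12}JU_3+\tfrac\theta4X .
\]
Since $JU_3=U_4+AU_3$, we obtain, modulo $AV$,
\[
\nu(g)\equiv\theta U_2+\frac{\theta(k+l)}{12}U_3
+\frac{\theta\bigl((k+2)^2+(l-2)^2-4\bigr)}{48}U_4+\frac{\theta(1-2\theta)}4X .
\]
Multiplying all flow times by $\lambda>0$ multiplies the terms of degree $m$ by
$\lambda^m$. At
\[
\theta=\tfrac12,\qquad l=-k=2+\sqrt2,\qquad\lambda^2=2v_0,
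\]
the four coefficients are $(v_0,0,0,0)$. Their Jacobian with respect to
$(\lambda,\theta,k,l)$ is nonsingular at this point. Indeed, only the first
coefficient has a nonzero derivative in $\lambda$, the last has a nonzero
derivative only in $\theta$, and the $(k,l)$-gradients of the middle two are
nonzero multiples of $(1,1)$ and $(-1,1)$. The inverse function theorem completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erk}]
Let $g$ be a block from Lemma \ref{lem:block} and let $n$ be a positive integer.
Replace each flow $\ph_t$ in $g$ by
\[
\bigl(\id+(nt-\lfloor nt\rfloor)F\bigr)\circ\Eu^{\lfloor nt\rfloor}.
\]
This gives an explicit scheme $g^{(n)}$ without downwinding. Its cost and time
are $O(n)$, and its series depends continuously on the parameters. In each degree
$m$, the series of the replacement is $n^m$ times that of $\ph_t$, up to
$O(n^{m-1})$. This property is preserved by composition and convex combination.
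So the part of $\nu(g^{(n)})$ of degree $m$ is $n^m$ times that of $\nu(g)$, up
to $O(n^{m-1})$, locally uniformly in the parameters.

Take three blocks $g_j$ with parameters $(v_j,\kappa_j,\mathbf w_j)$,
$\mathbf w_j\in\mathbb R^2$, and set
\[
f=g_0^{(n)}\circ\Eu^{n^2}\circ g_1^{(n)}\circ\Eu^{n^2}\circ g_2^{(n)} .
\]
By \eqref{law}, each block and each single Euler step contributes to $\nu(f)$ its
own $\nu$ multiplied by $\exp(tA)$, where $t$ is the time remaining after it. For
the block $g_j^{(n)}$ we have $t=jn^2+O(n)$. Also, $\nu(\Eu)=-\frac12U_2$ plus
terms of higher degree.

Expand $\nu(f)$ in the basis \eqref{basis}. Divide the coefficient of $A^iU_2$ by
$n^{2+2i}$, that of $A^iU_3$ by $n^{3+2i}$, and those of $U_4$ and $X$ by $n^4$.
After this scaling, the components of $\nu(g_j^{(n)})$ in $AV$ and the higher
degree terms of $\nu(\Eu)$ contribute $O(1/n)$. Hence the seven scaled
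coefficients converge, locally uniformly in the parameters, to
\[
\frac1{i!}\Bigl(\sum_{j=0}^2j^iv_j-\frac12\int_0^2\tau^i\,d\tau\Bigr)\quad(i=0,1,2),
\qquad\sum_{j=0}^2j^i\kappa_j\quad(i=0,1),\qquad\sum_{j=0}^2\mathbf w_j,
\]
where $0^0=1$. Fix $\kappa_2=0$ and $\mathbf w_1=\mathbf w_2=0$. The limit is then
an invertible affine function of the seven remaining parameters. By Simpson's
rule it vanishes at $(v_0,v_1,v_2)=(\frac16,\frac23,\frac16)$,
$\kappa_0=\kappa_1=0$, $\mathbf w_0=0$. Lemma \ref{lem:block} supplies the blocks
on a small closed ball about this point. By Brouwer's fixed point theorem,
$\nu(f)$ has a zero in that ball for all large $n$.

We thus have fourth order schemes with time at least $2n^2$ and cost
$2n^2+O(n)$. For large $s$, choosing the largest $n$ for which the cost is at
most $s$ gives the lower bound. Small $s$ are covered by increasing $K$.

For completeness we include a proof of the upper bound. Let $N\le s$ be the
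number of labels $1$ in the chain of Section \ref{sect:upper}. The stability
function is $\Ex(1+z/r)^N$. So third order accuracy forces the mean, variance and
third central moment of $N$ to equal $r$. Then $d=s-r$ is positive, and
\[
0\le\Ex\bigl[(s-N)(N-r+r/d)^2\bigr]=dr-r-r^2/d .
\]
This gives $d^2\ge d+r=s$.
\end{proof}

\section{Implicit Runge--Kutta methods of order up to six\label{sect:irk}}

Without downwinding, the construction \eqref{average} is not available. Time
cannot be reversed, and an SSP method of order five or six must have stage order
two \cite{kraaijevanger1991}. The latter rules out averaging two values that are
far apart in time. We replace that average by a long sequence of short averages,
each of which is second order accurate. Throughout this section we neglect terms
of degree greater than six.

\subsection{Error propagation}
Stage order two makes error propagation linear through degree six; compare
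\cite{albrecht1996}. For $3\le m\le6$, let $W_m\subset\fg_m$ be spanned by the
words of length $m-3$ in $D$ and $J$, applied to $U_3$. Let
$W=W_3\oplus\dots\oplus W_6$. We say that a quantity has \emph{type} $(t,e)$ if
its series is $(\id+e)\circ\ph_t$ with $e\in W$. The input has type $(0,0)$.

Consider a convex combination
\begin{align}\label{formula}
Y=\sum_j\theta_j\bigl(Y_j+\beta_jF(Y_j)\bigr),\qquad\beta_j\in\{0,1\},
\end{align}
where $Y_j$ has type $(t+\delta_j,e_j)$. Call the formula \emph{admissible} if
\[
\sum_j\theta_j\exp(\delta_jx)(1+\beta_jx)=1+\sum_{k\ge3}\rho_kx^k .
\]
For $e\in W$ we have $F\circ(\id+e)=F+Je$, because $F''(e,e)$ has degree at least
seven. Hence an admissible formula produces a quantity of type $(t,e)$, where
\begin{align}\label{calculus}
e=\sum_{k\ge3}\rho_kU_k+\sum_j\theta_j\exp(\delta_jD)(1+\beta_jJ)e_j .
\end{align}
An example is
\begin{align}\label{trap}
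Y=\tfrac12\Eu Y_1+\tfrac12\Eu Y_2,\qquad\delta_1=-2,\quad\delta_2=0,
\end{align}
for which $\rho_3=\frac13$. Taking $Y_2=Y$ gives the trapezoidal rule with step
two, which is the only implicit formula we use. In that case \eqref{calculus} has
a unique solution $e\in W$, since $1-J$ is invertible, and this solution gives
the series of $Y$.

Call a scheme \emph{admissible} if it is built from admissible formulas and its
time is positive and rational. Suppose such a scheme has output of type $(t,e)$.
If we start it instead from a quantity of type $(t_0,e_0)$, its output has type
\begin{align}\label{propagate}
(t_0+t,\ e+Re_0),\qquad R=1+tA+(\mbox{longer words in $D$ and $J$}).
\end{align}
This follows from \eqref{calculus} by induction over the formulas, using
$\sum\theta_j(\delta_j+\beta_j)=0$.

In this section $\cS_m$ denotes the family of admissible schemes of order $m-1$.
Their errors lie in $W_m$, and $\cS_m$ has the closure properties required in
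Lemma \ref{lem:cheap}.

\subsection{Raising the order}

\begin{lem}\label{lem:three}
The family $\cS_3$ satisfies the hypothesis of Lemma \ref{lem:cheap}(a) with
$W=W_3$. There are admissible third order schemes with $t(g)/s(g)$ arbitrarily
close to two.
\end{lem}

\begin{proof}
The scheme $g_+$ formed by $n$ trapezoidal steps has cost $n+1$, time $2n$ and
error $\frac{2n}3U_3$. To obtain an error of the other sign, let $g$ be any
admissible scheme, with time $L$ and error $zU_3$. Put
\[
g^*=\theta\,\id+(1-\theta)\,\Eu\circ g,\qquad\theta=(L+1)^{-2}.
\]
This is, up to scaling, the formula of Shu's second order multistep methods
\cite{shu1988b}. It is admissible, with time $L^*=L(L+2)/(L+1)$, which lies
between $L$ and $L+1$. The error of $g^*$ is $z^*U_3$, where
\[
z^*=(1-\theta)\Bigl(z+\frac{L^3}6+\frac{L^2}2\Bigr)-\frac{(L^*)^3}6
=(1-\theta)\Bigl(z-\frac L3+\frac{L^*}6\Bigr).
\]
If $z=O(L)$ as $L\to\infty$, then $z^*=z-L/6+O(1)$. Applying this operation three
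times to $g_+$ gives a scheme $g_-$ with cost at most $n+4$, time at least $2n$
and error $(-n/3+O(1))U_3$. For large $n$ the errors of $g_\pm$ have opposite
signs, which proves the first assertion.

Fix such an $n$, and let $i,j\to\infty$ in such a way that $iZ(g_+)+jZ(g_-)$
stays bounded. By Lemma \ref{lem:cheap}(a), the error of $g_+^i\circ g_-^j$ can
be removed at bounded cost. This gives third order schemes whose ratio of time to
cost has lower limit at least $2n/(n+4)$.
\end{proof}

\begin{lem}\label{lem:six}
For $m=4,5,6$, the family $\cS_m$ satisfies the hypothesis of Lemma
\ref{lem:cheap}(b) with $W=W_m$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:three} and induction on $m$, we may assume that Lemma
\ref{lem:cheap}(a) applies to $\cS_3,\dots,\cS_{m-1}$. Neglect terms of degree
greater than $m$. Since $W_m=AW_{m-1}+JW_{m-1}$, it suffices to show that $A\eta$
and $J\eta$ are cheap for every sufficiently small $\eta\in W_{m-1}$.

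For such $\eta$ there are $g_\pm\in\cS_{m-1}$ with a common time $T$ and outputs
of type $(T,\pm\eta+Z_\pm)$, where $Z_\pm\in W_m$. By \eqref{propagate}, the
output of $g_\pm^M$ has type $(MT,e_\pm)$, with
\begin{align}\label{epm}
e_\pm=\pm M\eta\pm\tbinom M2TA\eta+MZ_\pm .
\end{align}
Applying \eqref{propagate} once more, we see that $g_-^M\circ g_+^M$ belongs to
$\cS_m$ and has error $M^2TA\eta+M(Z_++Z_-)$. Its cost is $O(M)$, so $A\eta$ is
cheap.

For $J\eta$, fix an odd integer $n$. Continue each of $g_+^M$ and $g_-^M$ by $n$
trapezoidal steps, obtaining quantities $Y_j^\pm$ at the times $MT+2j$,
$0\le j\le n$. Let $\sigma_j$ be the sign of $2j-n$, and define
\[
Y_{0,j}=Y_j^{\sigma_j},\qquad
Y_{k,j}=\tfrac12\Eu Y_{k-1,j-1}+\tfrac12\Eu Y_{k-1,j}\quad(1\le k\le j\le n).
\]
These are explicit instances of \eqref{trap}, and $Y_{k,j}$ has time $MT+2j$.

We compute the type $(MT+2n,e)$ of $Y_{n,n}$. By \eqref{calculus}, $e$ is affine
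in $e_+$ and $e_-$. These have degree at least $m-1$, so only words of length at
most one act on them. The paths from $Y_{0,j}$ to $Y_{n,n}$ have total weight
$\pi_j=2^{-n}\binom nj$, and each acts as $1+nJ-2(n-j)D$. The preceding $j$
trapezoidal steps act as $1+2j(J-D)$. Therefore
\[
e=e_*+\sum_{j=0}^n\pi_j\bigl(1+(n+2j)J-2nD\bigr)e_{\sigma_j},
\]
where $e_*\in W$ depends only on $n$. By symmetry $\sum\pi_j\sigma_j=0$, and so
\eqref{epm} gives
\[
e=e_*+M\mu_nJ\eta+\tfrac12M(Z_++Z_-),\qquad\mu_n=\sum_{j=0}^n\pi_j|2j-n| .
\]

Now append members of $\cS_3,\dots,\cS_{m-1}$ in turn, chosen to cancel the parts
of the error of degrees $3,\dots,m-1$. These choices depend only on $n$. By
\eqref{propagate}, they leave the terms containing $M$ unchanged, since those
have degree $m$. We obtain a member of $\cS_m$. Both its cost and the distance of
its error from $M\mu_nJ\eta$ are at most $K_0M+K_1(n)$, with $K_0$ independent of
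$n$ and $M$. Finally, $\mu_n$ is the mean absolute displacement of a simple
random walk after $n$ steps, so it tends to infinity. Put $N=M\mu_n$, and take
first $n$ and then $M$ large. This shows that $J\eta$ is cheap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irk}]
Start from a third order scheme given by Lemma \ref{lem:three}. By Lemma
\ref{lem:six} we may apply \eqref{raise} for $m=4,5,6$ in turn, remaining among
admissible schemes. This yields diagonally implicit sixth order schemes without
downwinding whose ratio of time to cost is arbitrarily close to two. By
\eqref{liminf}, $\liminf_s\cC^{\rm DI}_{s,6}/s\ge2$. For $2\le p\le6$, Theorem
\ref{thm:upper} gives
$\cC^{\rm DI}_{s,6}\le\cC^{\rm DI}_{s,p}\le\cC^{\rm I}_{s,p}\le2s$, and the
result follows.
\end{proof}

\section{Discussion\label{sect:discuss}}

In each of the classes in Table \ref{tbl}, the conditions for order higher than
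two either rule out strong stability preservation or have no effect on the
optimal efficiency. The decline seen in numerical searches is therefore due to
the limited number of stages. Downwinding does not raise the limiting efficiency
of explicit or diagonally implicit methods above its second order value. It does
make that value available at every order, with a negligible number of downwind
evaluations and negligible extra dissipation.

These results are asymptotic. Our constructions use very many stages, and we do
not propose them as practical methods. Several questions remain:
\begin{itemize}
\item What is the best constant $K$ in Theorem \ref{thm:erk} for large $s$? Can
the three-block structure of Section \ref{sect:erk} be optimized to give useful
low-storage methods with a few tens of stages?
\item How fast are the limits in Theorems \ref{thm:dw} and \ref{thm:irk}
approached, and how does the rate depend on $p$?
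\item For fully implicit downwind methods, what is the largest value of $\tc/s$
compatible with a prescribed dissipation factor $\omega>1$?
\end{itemize}

\end{document}
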